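# A short comparison proof of the Yi–Zhao propagation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yi and Zhao described spreading, extinction and steady states for monotone evolution systems that are translation invariant only in the limits $x\to\pm\infty$. We give a short direct proof, treating discrete and continuous time together. Both the spreading statement and the existence of a steady state follow from one elementary inequality, which moves a bump along a straight path. The proof also removes several hypotheses.

## 1. Introduction

### Known results

The spreading theory of translation-invariant monotone systems is due to Weinberger [5] and was extended by Liang and Zhao [6], among others. Yi and Zhao [1] considered a monotone system whose limit at $+\infty$ spreads towards a state $r^*$ and whose limit at $-\infty$ dies out. Their main result is [1, Theorems 3.1–3.3], with continuous-time version [1, Theorems 4.1–4.2]. It says that:

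- solutions converge to $r^*$ in the part of the spreading cone that goes to $+\infty$;
- they vanish far to the left, and outside a cone if the initial datum has compact support;
- a steady state connects $0$ to $r^*$.

The proof in [1] rests on eight preliminary propositions. It first obtains a small positive lower bound in the cone. To improve this to convergence, it introduces lower and upper limits $U_\pm(\varepsilon)$ over a family of cones, chooses a continuity point of $U_-$, extracts extremal sequences, and reaches a contradiction. Continuous time requires a second contradiction argument and separate cases according to the sign of a speed. The steady state is identified through the spreading theorem, using an auxiliary shifted system when the rightward speed is not positive.

The sequels [2, 3, 4] treat other limiting behaviour, non-monotone maps, and systems without the condition (A1) below. We do not reprove those extensions. For the present theorem they use the same mechanism: [2, Theorem 3.1] is proved by the $U_\pm(\varepsilon)$ argument, and [3] obtains its spreading and steady-state results from [2]. We know of no other proof in this generality.

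### What is new

Lemma 1 says that, far enough to the right, an *arbitrarily small* bump produces a bump of height *arbitrarily close to* $r^*$, along any admissible speed *of either sign*. We use it three times:

1. to carry a bump of fixed small size to $+\infty$;
2. with that bump as input, to get the sharp lower bound in the whole cone;
3. with a negative speed, to show that the steady state tends to $r^*$.

This replaces the limits $U_\pm$, both contradiction arguments, the shifted systems and the case distinctions. It also gives two improvements.

- Spreading needs only one subhomogeneous minorant with a positive speed. In [1, 2] the minorants must form a sequence whose speeds converge to the speeds in the conclusion.
- The steady state needs neither strong positivity nor subhomogeneity. It also does not need the second compactness assumption in [1, Theorem 3.3(ii)] and [3, Theorem 2.3], or the assumption $Q_tr^*\le r^*$ in [1, Theorem 4.2].

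### Credit

Comparison with moving, compactly supported subsolutions is classical; see [5]. The case of Lemma 1 with the fixed heights $r^*/16$ and $r^*/4$ and nonnegative speeds is in [1, Propositions 2.1–2.2], as is its combination with subhomogeneity. Treating a unit time segment of an orbit as a compact set of initial data appears in [3]. The extinction arguments were already short, and ours are essentially those of [1]. No result from these papers is used in our proof of the theorem.

## 2. The theorem

Let $M$ be a compact space. Let $C_+$ be the set of bounded continuous functions $M\times\mathbb R\to\mathbb R_+^N$, ordered pointwise and componentwise. Convergence in $C_+$ means uniform convergence on $M\times K$ for every bounded $K\subset\mathbb R$.

We write $u(x)$ for $u(\cdot,x)\in C(M,\mathbb R^N)$, and $\|\cdot\|$ for the supremum norm on $M$. The symbol $\gg$ means strict inequality in every component at every point of $M$. A number $R>0$ also denotes the constant function with all components equal to $R$. Put $T_yu(x)=u(x-y)$.

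Throughout, $Q:C_+\to C_+$ satisfies the standing assumptions of [1], except that we do not need $Q_\pm$ to be continuous.

- **(A1)** $T_{-y}Qu\ge QT_{-y}u$ for $y\ge0$. Equivalently, $T_{-y}QT_yu$ is nondecreasing in $y$.
- **(A2)** $Q$ is order preserving, and continuous on each set $\{u\in C_+:u\le R\}$.
- **(A3)** There are maps $Q_\pm:C_+\to C_+$ such that $T_{-y}Q^nT_yu\to Q_\pm^nu$ as $y\to\pm\infty$, for all $u$ and $n$.
- **(A4)** $Q_+0=0$, and $Q_+r^*=r^*$ for some $r^*\gg0$ independent of $x$.

It follows that $Q_+$ is order preserving and commutes with translations, and that $Q^n\le Q_+^n$. In particular, $Q0=0$ and $Qr^*\le r^*$.

Time ranges over $\mathbb T=\mathbb N$ or $\mathbb T=[0,\infty)$. In the first case $Q_t=Q^t$. In the second, $(Q_t)$ is a semiflow on $C_+$ with $Q_1=Q$. It is jointly continuous in $(t,u)$ on each set $[0,\infty)\times\{u\le R\}$, and every $Q_t$ satisfies (A1) and (A2). The letters $s,t$ denote elements of $\mathbb T$, and $k,m,n$ denote nonnegative integers.

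The following hypotheses are assumed only where stated.

- **(UC)** The interval $V=(-c_-^*,c_+^*)$ is nonempty. For every $u\ne0$ and every compact interval $J\subset V$,
$$\sup_{x\in nJ}\|Q_+^nu(x)-r^*\|\to0 .$$
- **(UAA)** $\sup_x\|Q_-^nu(x)\|\to0$ for every $u$.
- **(AA)** There are $\bar c_\pm$ with $\bar c_-+\bar c_+>0$ such that, with $A_\varepsilon=[-\bar c_--\varepsilon,\bar c_++\varepsilon]$,
$$\sup_{x\notin nA_\varepsilon}\|Q_+^nu(x)\|\to0$$
for every $\varepsilon>0$ and every compactly supported $u\le r^*$.
- **(SC)** If $u_k\to0$ is uniformly bounded, $s_k\in[0,1]$ and $y_k\ge0$, then $T_{-y_k}Q_{s_k}T_{y_k}u_k\to0$.
- **(S)** There are maps $P,P_+:C_+\to C_+$ and an $x$-independent $\rho\in C_+$ with $0\ll\rho\le r^*$ such that:
  1. $P$ satisfies (A1) and (A2), and $T_{-y}PT_yu\to P_+u$ as $y\to+\infty$ for every $u$;
  2. $P_+\rho=\rho$, and $P_+$ satisfies (UC), with $\rho$ in place of $r^*$, for an interval of speeds that contains a positive number;
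  3. for some integer $N^*$, $P^nu(x)\gg0$ whenever $u\ne0$, $n\ge N^*$ and $x>0$;
  4. $Qu\ge Pu$ and $P(\delta u)\ge\delta Pu$ whenever $u\le\rho$ and $0\le\delta\le1$.

We say that $\varphi$ has a *bounded orbit* if $Q^n\varphi\le R$ for some $R$ and all $n$.

**Theorem.**

**(a) Spreading.** *Assume (UC) and (S). For every $\varphi\in C_+\setminus\{0\}$ and every compact interval $I\subset V$,*
$$\lim_{\alpha\to\infty}\ \sup\{\|Q_t\varphi(x)-r^*\|:\ t\ge\alpha,\ x\ge\alpha,\ x\in tI\}=0,$$
*where $\sup\emptyset=0$.*

**(b) Extinction on the left.** *Assume (UAA). If $\varphi$ has a bounded orbit, then*
$$\lim_{\alpha\to\infty}\ \sup\{\|Q_t\varphi(x)\|:\ t\ge\alpha,\ x\le-\alpha\}=0 .$$
*Under (UC), every orbit is bounded.*

**(c) Extinction outside the cone.** *Assume (AA), and also (SC) if time is continuous. If $\varphi\le r^*$ has compact support, then for every $\varepsilon>0$,*
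$$\lim_{t\to\infty}\ \sup_{x\notin tA_\varepsilon}\|Q_t\varphi(x)\|=0 .$$

**(d) Steady state.** *Assume (UAA) and (UC) with $c_-^*>0$, and that $\{Q^nr^*:n\in\mathbb N\}$ is precompact. Then there is $W\in C_+$, nondecreasing in $x$, with $Q_tW=W$ for all $t$, $W(-\infty)=0$ and $W(+\infty)=r^*$.*

### How this contains the statements of [1]

The spreading results of [1] assume $c_+^*>0$ and one of two alternatives. Each implies (S).

- $Q$ is subhomogeneous below $r^*$ and has the positivity property (S3), called (SP) there. Take $P=Q$ and $\rho=r^*$.
- $Q$ satisfies (ASH-UC-SP). This provides maps $Q_l$ with all the properties of $P$ except possibly the positive speed. Their speeds converge to $c_\pm^*$, as stipulated in [1, Proposition 2.3]. Take $P=Q_l$ with $l$ large.

| Statement in [1] | Follows from |
|---|---|
| Theorems 3.1 and 4.1(i) | (a) with $I=[\max\{\varepsilon,-c_-^*+\varepsilon\},\,c_+^*-\varepsilon]$ |
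| Corollary 3.1, Theorem 4.1(v) | (a) with $I=[0,c_+^*-\varepsilon]$ |
| Theorem 3.2(ii), Corollary 3.2, Theorem 4.1(iii)–(iv) | (b), since $\varphi\le r^{**}$ and $Qr^{**}\le r^{**}$ give a bounded orbit |
| Theorems 3.2(i) and 4.1(ii) | (c) |
| Theorems 3.3 and 4.2 | (d) |

In [1, Theorem 4.1(ii)] the condition $\varphi\le r^*$ is implicit. The proof there applies Theorem 3.2(i), which requires it, and (AA) says nothing about larger data.

As in [1], a reference time $t_0\neq1$ is handled by rescaling time. This preserves (SC), which extends to any bounded time interval by composition with the integer-time maps. Theorems 5.1 and 5.2 of [1] are Theorems 4.1 and 4.2 written in a moving frame.

## 3. Two lemmas

Let $h(x)=\max\{0,1-|x|\}$. The first lemma uses only order preservation, (A3) at $+\infty$, and (UC).

**Lemma 1 (transport).** *Assume (UC). Let $0<a<1$, $w=ar^*h$, and $u\in C_+$ with $0\ne u\le w$. Let $J\subset V$ be a compact interval, possibly a point. Then there is $L\ge2$ such that*
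$$Q^nT_yu\ \ge\ T_xw\qquad\text{whenever } n,x,y\ge L\ \text{ and }\ x-y\in nJ. \tag{1}$$

*Proof.* Put $K_n=nJ+[-1,1]$. By (UC), applied to a slightly larger interval than $J$, there is $m\ge1$ such that $Q_+^nu\gg ar^*$ on $K_n$ for all $n\ge m$.

For $m\le n<2m$ these are finitely many strict inequalities on compact sets. By (A3), there is therefore $L\ge\max\{m,2\}$ such that $Q^nT_yu\ge ar^*$ on $y+K_n$ for these $n$ and all $y\ge L$. For $c\in J$, the function $T_{y+nc}w$ is at most $ar^*$ and vanishes outside $y+K_n$. Hence
$$Q^nT_yu\ \ge\ T_{y+nc}w\ \ge\ T_{y+nc}u\qquad(m\le n<2m,\ \ y\ge L,\ \ c\in J). \tag{2}$$

Now take $n,x,y$ as in (1) and put $c=(x-y)/n$. Write $n$ as a sum of integers from $[m,2m)$ and apply (2) once for each summand. This is allowed because every intermediate centre lies between $y$ and $x$, and so is at least $L$. The last application gives (1). ∎

The second lemma collects routine facts. In discrete time with $P=Q$, they are immediate from the hypotheses.

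**Lemma 2.** *Part (i) holds in general, and (ii)–(iv) hold under (S).*

*(i) If $\varphi$ has a bounded orbit, there is $R$ such that $Q_t\varphi\le R$ for all large $t$.*

*(ii) $T_{-y}P^nT_yu\to P_+^nu$ as $y\to+\infty$. Thus Lemma 1 applies to $P$, with $\rho$ in place of $r^*$.*

*(iii) $Q^n(\delta u)\ge\delta P^nu$ for $u\le\rho$ and $0\le\delta\le1$.*

*(iv) $Q_t\varphi(x)\gg0$ for $\varphi\ne0$, $t\ge N^*$ and $x>0$.*

*Proof.* (i) Only continuous time needs proof. Let $Q^n\varphi\le R_0$ for all $n$. The closed sets $\{s:Q_sR_0\le j\}$, $j=1,2,\dots$, cover $[0,\infty)$. By Baire's theorem, one of them contains an interval $[s_0,s_0+1/k]$. For $s\in[s_0,s_0+1]$, the function $Q_sR_0$ then lies below one of the finitely many bounded functions $Q_{i/k}(j)$, $0\le i<k$. Let $R$ bound them all. Any $t\ge s_0$ equals $s+n$ with such an $s$, and $Q_t\varphi=Q_sQ^n\varphi\le R$.

(ii) Put $P_y=T_{-y}PT_y$, which increases to $P_+$, and use induction on $n$. For $y\ge z$,
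$$P_zP_y^nu\ \le\ P_y^{n+1}u\ \le\ P_+^{n+1}u .$$
The functions $P_y^nu$ are bounded by $P_+^nu$ and converge to it. So the left side tends to $P_zP_+^nu$ as $y\to\infty$. This in turn tends to the right side as $z\to\infty$.

(iii) Since $P\rho\le P_+\rho=\rho$, we have $P^nu\le\rho$ for all $n$. By induction and (S4),
$$Q^{n+1}(\delta u)\ge Q(\delta P^nu)\ge P(\delta P^nu)\ge\delta P^{n+1}u .$$

(iv) By (iii), $Q^n\varphi\ge P^n\min\{\varphi,\rho\}$, so (S3) gives the claim for integer $t$. For general $t$, apply this to $Q_s\varphi$ with $s=t-N^*$. That function is nonzero, since otherwise every large $n$ would give
$$Q^n\varphi=Q_{n-s}0\le Q_{n-s}Q_s0=Q^n0=0 .\qquad ∎$$

## 4. Proof of the theorem

We begin with two upper bounds. For a constant $R>0$, the function $Q_+^kR$ is independent of $x$. So under (UC),
$$Q^kR\le Q_+^kR,\qquad Q_+^kR\to r^*\ \text{ uniformly on } M\times\mathbb R. \tag{3}$$
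In particular, under (UC) every orbit is bounded. Next, if $\varphi$ has a bounded orbit, Lemma 2(i) gives an $R$ such that, for each fixed $k$,
$$Q_t\varphi\le Q^kR\quad\text{for all large } t. \tag{4}$$

### Proof of (a)

By (3) and (4), for each $\eta>0$ we have $Q_t\varphi\le(1+\eta)r^*$ for all large $t$. It remains to fix $a\in[\frac12,1)$ and prove $Q_t\varphi(x)\ge ar^*$ in the stated region when $\alpha$ is large.

*Step 1: a bump of fixed size travels to $+\infty$.* Let $v=\frac12\rho h$, and let $c>0$ lie in the interval of speeds of $P_+$. Apply Lemma 1 to $P$, with both bumps equal to $v$ and $J=\{c\}$. We get $L_0\ge2$ such that
$$P^kT_{L_0}v\ge T_{L_0+kc}v\qquad(k\ge L_0).$$

Let $S=\mathbb T\cap[N^*,N^*+1]$. By Lemma 2(iv), the continuous function $(s,\theta,x)\mapsto Q_s\varphi(\theta,x)$ has positive components on the compact set $S\times M\times[L_0-1,L_0+1]$. So there is $\delta\in(0,1]$ with $Q_s\varphi\ge\delta T_{L_0}v$ for all $s\in S$. Put $u=\delta v$. By Lemma 2(iii),
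$$Q_{s+k}\varphi\ \ge\ \delta P^kT_{L_0}v\ \ge\ T_{L_0+kc}u\qquad(s\in S,\ k\ge L_0). \tag{5}$$

*Step 2: this bump fills the cone.* Choose a compact interval $J\subset V$ containing $I$ in its interior. Apply Lemma 1 to $Q$, with this $J$, the bump $u$ from Step 1, and $w=ar^*h\ge u$. Let $L$ be the resulting constant. Fix $k\ge L_0$ so large that $y:=L_0+kc\ge L$.

Let $t\ge\alpha$, $x\ge\alpha$ and $x\in tI$. For $\alpha$ large, write $t=s+k+n$ with $s\in S$. Then
$$\frac{x-y}{n}-\frac xt=\frac{(s+k)\,x/t-y}{n},$$
and the numerator on the right is bounded. So for $\alpha$ large we have $x-y\in nJ$ and $n,x\ge L$. By (5) and (1),
$$Q_t\varphi\ \ge\ Q^nT_yu\ \ge\ T_xw .$$
Evaluating at $x$ gives $Q_t\varphi(x)\ge ar^*$. ∎

### Proof of (b)

Take $R$ as in (4) and let $\eta>0$. By (UAA), choose $k$ with $\|Q_-^kR(0)\|<\eta$. Since $T_xR=R$, (A3) gives
$$Q^kR(x)=(T_{-x}Q^kT_xR)(0)\to Q_-^kR(0)\qquad(x\to-\infty).$$
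By (4), $\|Q_t\varphi(x)\|<\eta$ whenever $t$ and $-x$ are large enough. ∎

### Proof of (c)

At integer times the claim follows from (AA) and $Q^n\le Q_+^n$.

In continuous time, take any $t_k\to\infty$ and $x_k\notin t_kA_\varepsilon$. Write $t_k=n_k+s_k$ with $s_k\in[0,1)$. The functions $u_k=T_{-x_k}Q^{n_k}\varphi$ are at most $r^*$. They tend to $0$ in $C_+$ by the integer-time statement with $\varepsilon/2$. With $y_k=\max\{x_k,0\}$, (A1) and (SC) give
$$Q_{t_k}\varphi(x_k)=(T_{-x_k}Q_{s_k}T_{x_k}u_k)(0)\le(T_{-y_k}Q_{s_k}T_{y_k}u_k)(0)\to0 .\qquad ∎$$

### Proof of (d)

Since $Qr^*\le r^*$, the sequence $Q^nr^*$ is nonincreasing. Being precompact, it converges in $C_+$ to some $W\le r^*$, and $QW=W$ by continuity.

If $u$ is nondecreasing in $x$, so is $Qu$, because $T_{-y}Qu\ge QT_{-y}u\ge Qu$ for $y\ge0$. Hence $W$ is nondecreasing. Part (b), applied to $W$ at integer times, gives $W(-\infty)=0$.

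Since $c_-^*>0$, there is a negative $c\in V$. Given $0<a<1$, apply Lemma 1 with $u=w=ar^*h$ and $J=\{c\}$. For $n,x\ge L$ we have $x-nc\ge L$, so
$$Q^nr^*\ \ge\ Q^nT_{x-nc}w\ \ge\ T_xw .$$
Thus $ar^*\le W(x)\le r^*$ for $x\ge L$. This proves $W(+\infty)=r^*$.

It remains to show that $Q_sW=W$ in continuous time. By (3), every fixed point $u$ of $Q$ satisfies $u\le r^*$. Hence $u=Q^nu\le Q^nr^*$ for all $n$, and so $u\le W$. Each $Q_sW$ is a fixed point of $Q$, so $Q_sW\le W$. For $0\le s\le1$ this gives
$$W=Q_sQ_{1-s}W\le Q_sW\le W .$$
The semigroup property extends the equality to all $s$. ∎

## 5. Positivity alone does not give spreading

Subhomogeneity enters only to make Step 1 work. Some hypothesis of this kind is necessary, as the following scalar example shows. Let $G$ be the standard Gaussian density and put
$$Qu(x)=\int_{\mathbb R}G(x-z)\,\min\Big\{1,\ \tfrac12u(z)+\max\{0,\,u(z)-e^{-z}\}\Big\}\,dz .$$

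The minimum is nondecreasing in the value $u(z)$ and, for a fixed value, in $z$. Together with dominated convergence, this gives (A1)–(A4), with $r^*=1$ and
$$Q_+u=G*\min\{1,\tfrac32u\},\qquad Q_-u=G*\min\{1,\tfrac12u\}.$$
Condition (UAA) is clear, and $Qu>0$ everywhere when $u\ne0$. The classical theory for concave integro-difference equations [5, 6] gives (UC) and (AA), with all four speeds equal to $\sqrt{2\log(3/2)}$.

However, if $u(x)\le e^{-x}$ for all $x$, then $Qu(x)\le\frac12e^{1/2}e^{-x}\le e^{-x}$. Such data never spread, so (a) fails for them.

The arXiv version of [3, Theorem 2.1] lists no subhomogeneity assumption, but it is deduced from [2, Theorem 3.1], which has one. The example shows that the assumption cannot simply be omitted.
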